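# Optimal robustness bounds for stochastic matrices under localized perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Como and Fagnani bounded the total variation distance between the invariant probability vectors of two stochastic matrices that agree outside a set $\mathcal W$ of rows. Their bound involves a mixing time, an entrance time and an exit probability. We determine exactly the best bound in these three parameters, for all of their values. It shows that the entrance time only has to dominate the sum of the mixing time and the inverse exit probability, rather than their product. We then determine, up to universal constants, the worst-case effect of a perturbation on a given matrix and set. This yields a necessary and sufficient condition for robustness, with no reversibility assumption. As an application, we find the order of the influence of a cubic region in a toroidal grid of any dimension $d\ge2$.

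## I. Introduction

If the rows of an irreducible stochastic matrix $P$ indexed by a subset $\mathcal W$ of the state space $\mathcal V$ are rewritten, how far can its invariant probability vector $\pi$ move at worst? The entries of $\pi$ serve as centrality scores and as the weights of agents in a consensus value. The answer therefore measures the power of one part of a network over the whole.

Let $\tilde P$ be the new matrix, let $\tilde\pi$ be any of its invariant probability vectors, and put $\mathcal U=\mathcal V\setminus\mathcal W$. Classical sensitivity bounds [2]–[4] are proportional to a norm of $\tilde P-P$, which can be of order one when a single row changes. Como and Fagnani [1, Theorem 3] proved instead the total variation bound

$$\|\tilde\pi-\pi\|\le\Psi\Big(\frac{\tau_{\rm mix}}{\tilde\gamma\,\tau^*}\Big),\tag{1}$$

where:

- $\Psi(x)=x\ln(e^2/x)$ for $x\le0.317\ldots$, and $\Psi(x)=1$ for larger $x$;
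- $\tau_{\rm mix}=\inf\{t\ge1:\kappa(P^t)\le1/e\}$ is the *mixing time*, with $\kappa(K)=\max_{u,v}\|K_{u,\cdot}-K_{v,\cdot}\|$;
- $\tau^*=\min_{u\in\mathcal U}\mathbb E_u[T_{\mathcal W}]$ is the *entrance time*, with $T_{\mathcal A}\ge 0$ the hitting time of a set $\mathcal A$;
- $\tilde\gamma$ is the *exit probability*, defined through the law $\tilde{\mathbb P}$ of the perturbed chain by
$$\tilde\gamma=\sup_{t\ge1}\ \min_{w\in\mathcal W:\,\tilde\pi_w>0}\ \frac1t\,\tilde{\mathbb P}_w(T_{\mathcal U}\le t).$$

Our first result is the optimal form of (1). Define

$$F_\theta(t,\gamma,\tau)=1-\frac{\gamma\tau}{1+\gamma\tau}\big[s^{t-1}-\theta D\big]_+,\qquad s=1-\frac1\tau,\quad D=\min\Big\{1,\frac{1-s^t}{1-\theta}\Big\}.\tag{2}$$

We prove (Theorem 3) that

$$\|\tilde\pi-\pi\|\le F_{1/e}(\tau_{\rm mix},\tilde\gamma,\tau^*)\le\frac1{1+\tilde\gamma\tau^*}+\frac e{e-1}\cdot\frac{\tau_{\rm mix}}{\tau^*}.\tag{3}$$

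Moreover, $F_{1/e}$ is the exact supremum of $\|\tilde\pi-\pi\|$ for every prescribed value of the three parameters (Theorem 4). The condition $\tau^*\gg\tau_{\rm mix}/\tilde\gamma$ of [1] is thus replaced by $\tau^*\gg\tau_{\rm mix}+1/\tilde\gamma$.

A bound that is optimal over all networks may still be loose for a given one. Our second result treats each $P$ and $\mathcal W$ separately. Let $\Delta_\gamma$ be the supremum of $\|\tilde\pi-\pi\|$ over all perturbations on $\mathcal W$ with $\tilde\gamma\ge\gamma$, and put

$$R_\gamma(t)=\max_{u\in\mathcal U}\frac{1+\gamma\,\mathbb E_u[T_{\mathcal W}\wedge t]}{1+\gamma\,\mathbb E_u[T_{\mathcal W}]}.$$

If $\gamma\le1/2$ and $P$ itself has exit probability at least $\gamma$, then (Theorem 7)

$$\frac1{200}R_\gamma(\tau_{\rm av})\le\Delta_\gamma\le\frac e{e-1}R_\gamma(\tau_{\rm av}).\tag{4}$$

Here $\tau_{\rm av}=\min\{t\ge1:\kappa(A_t)\le1/e\}$ is the mixing time of the averages $A_t=t^{-1}\sum_{k=0}^{t-1}P^k$. For lazy reversible chains it can be replaced by $\tau_{\rm mix}$, at the cost of a constant.

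The logarithm in (1) can already be removed by combining Schweitzer's identity [2] with [1, Lemma 2], and we claim no novelty for that. Our contributions are the additive dependence in (3), the exact extremal function, and the two-sided estimate (4).

Other work on localized perturbations concerns the maximum norm. Fagnani and Delvenne [5] give conditions under which $\|\tilde\pi\|_\infty\to0$, and Hollanders et al. [6] give tight bounds computable in polynomial time. Sharp entrywise sensitivity bounds appear in [7]. Closest in spirit to our results are those of Vial and Subramanian [8]. They perturb every row by at most $\alpha$, and show that the worst-case distance tends to $1-e^{-x}$ when $\alpha\tau_{\rm mix}\to x$, for lazy reversible chains with cutoff. Our lower bound in (4) uses returned processes, whose invariant laws were compared by Barbour and Pollett [9] in the study of quasi-stationarity.

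Section II describes two motivating problems. Section III proves the main results, and Section IV applies them.

*Notation.* The set $\mathcal V$ is finite, and $\mathcal W$ and $\mathcal U$ are nonempty. Measures are row vectors, functions are column vectors, and inequalities between vectors are entrywise. We write $\delta_v$ for a point mass, $0^0=1$, $c=e/(e-1)$, and $h_v=\mathbb E_v[T_{\mathcal W}]$. The law of $T_{\mathcal W}$ is the same under $P$ and $\tilde P$. The matrix $Q$ agrees with $P$ on $\mathcal U\times\mathcal U$ and vanishes elsewhere. Thus $Q^k\to0$, and $(Q^k\mathbf 1)_u=\mathbb P_u(T_{\mathcal W}>k)$ for $u\in\mathcal U$.

We use two standard facts. First, two probability vectors that dominate a common nonnegative vector of mass $z$ are at distance at most $1-z$. Second, $\|\mu K-\nu K\|\le\kappa(K)\|\mu-\nu\|$ for stochastic $K$. As in [3], [4], this implies

$$(1-\kappa(K))\,\|\mu-\pi\|\le\|\mu-\mu K\|\qquad\text{whenever }\pi K=\pi.\tag{5}$$

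## II. Two motivating applications

### A. A stubborn minority

For aperiodic $P$, opinions evolving as $x(t+1)=Px(t)$ converge to the common value $\pi x(0)$. Suppose that the agents in $\mathcal W$ change whom they listen to, and that consensus is still reached. The largest resulting shift, over $x(0)\in[0,1]^{\mathcal V}$, is $\|\tilde\pi-\pi\|$. A small exit probability describes a group that pays little attention to outsiders. We ask how small it must be for the group to affect the outcome.

### B. A faulty region in a grid

Let $P$ be the lazy random walk on $\mathbb Z_m^d$, with $n=m^d$ nodes: $P_{uu}=1/2$, and $P_{uv}=1/(4d)$ for neighbors $u,v$. The same iteration then computes the average of the initial values. Suppose that the nodes in a cube of side $\ell$ use arbitrary weights, possibly on new links. The estimates in [1, Examples 4 and 5] give a vanishing error only for $d\ge3$ and, even when $\tilde\gamma$ is fixed, $\ell=O(\log n)$. We ask for the true order of the worst-case error.

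## III. Perturbation results

### A. The optimal bound

We first decompose $\tilde\pi$ into excursions from $\mathcal W$. The inequality $g\ge\tilde\gamma$ and the formula for $\tilde\pi(\mathcal U)$ below are essentially contained in the proof of [1, Lemma 2].

**Lemma 1.** *Assume $\tilde\gamma>0$, and let $\phi=\sum_{w\in\mathcal W,u\in\mathcal U}\tilde\pi_w\tilde P_{wu}$. Then $\tilde\pi(\mathcal W)>0$ and $g:=\phi/\tilde\pi(\mathcal W)\ge\tilde\gamma$. Let $\nu$ be the probability vector on $\mathcal U$ given by $\nu_u=\phi^{-1}\sum_{w\in\mathcal W}\tilde\pi_w\tilde P_{wu}$, and let $\lambda$ be the restriction of $\tilde\pi$ to $\mathcal U$. Then*

$$\lambda=\phi\sum_{k\ge0}\nu Q^k,\qquad \tilde\pi(\mathcal U)=\phi\,\nu h=\frac{g\,\nu h}{1+g\,\nu h},\tag{6}$$

*and, for integers $t\ge0$,*

$$\mathbb P_{\tilde\pi}(T_{\mathcal W}\le t)=\frac{1+g\,\mathbb E_\nu[T_{\mathcal W}\wedge t]}{1+g\,\nu h}.\tag{7}$$

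**Proof.** If $\tilde\pi(\mathcal W)=0$, then $\tilde\pi=\tilde\pi Q^k\to0$, which is impossible. The stationary perturbed chain moves from $\mathcal W$ to $\mathcal U$ at any given step with probability $\phi$. A union bound gives $\sum_{w\in\mathcal W}\tilde\pi_w\tilde{\mathbb P}_w(T_{\mathcal U}\le t)\le t\phi$ for all $t$, so $g\ge\tilde\gamma$.

Invariance on $\mathcal U$ reads $\lambda=\phi\nu+\lambda Q$. Iterating it gives the first formula in (6). Taking total masses gives $\tilde\pi(\mathcal U)=\phi\,\nu h$, and hence $\tilde\pi(\mathcal W)=1/(1+g\,\nu h)$. Finally,

$$\mathbb P_{\tilde\pi}(1\le T_{\mathcal W}\le t)=\lambda\mathbf 1-\lambda Q^t\mathbf 1=\phi\sum_{k<t}\nu Q^k\mathbf 1=\phi\,\mathbb E_\nu[T_{\mathcal W}\wedge t].$$

Adding $\tilde\pi(\mathcal W)$ proves (7). ∎

The next lemma turns the entrance time, which is only a mean, into a geometric tail bound. It is a form of the familiar relation between mean residual life and equilibrium hazard rate.

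**Lemma 2.** *Let $1\le\tau\le\tau^*$. If $\mu\ge0$ is supported on $\mathcal U$ and $\mu Q\le\mu$, then $\mu Q^k\mathbf 1\ge(1-1/\tau)^k\mu\mathbf 1$ for all $k\ge0$.*

**Proof.** Put $\alpha=\mu-\mu Q\ge0$. Then $\mu=\sum_{k\ge0}\alpha Q^k$, so $\mu\mathbf 1=\alpha h\ge\tau\,\alpha\mathbf 1$. This is the claim for $k=1$. Since $\mu Q$ satisfies the same hypotheses, induction completes the proof. ∎

**Theorem 3.** *Let $t\ge1$ be an integer with $\kappa(P^t)\le\theta<1$. Let $0\le\gamma\le\tilde\gamma$ and $1\le\tau\le\tau^*$. Then*

$$\|\tilde\pi-\pi\|\le F_\theta(t,\gamma,\tau)\le\frac{1-\gamma+\gamma t/(1-\theta)}{1+\gamma\tau}.\tag{8}$$

*In particular, (3) holds whenever $\tau_{\rm mix}$ is finite.*

**Proof.** The case $\gamma=0$ is trivial. Otherwise put $\mu=\lambda/\tilde\pi(\mathcal U)$, so that $\mu Q\le\mu$.

Both $\mu$ and $\mu P^t$ dominate $\mu Q^t$. Lemma 2 gives $\|\mu-\mu P^t\|\le1-s^t$, and (5) then gives $\|\mu-\pi\|\le D$.

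Both $\mu P$ and $\mu P^t$ dominate $\mu Q^{t-1}P$, whose mass is at least $s^{t-1}$. Hence

$$\|\mu P-\pi\|\le\|\mu P-\mu P^t\|+\|\mu P^t-\pi P^t\|\le1-s^{t-1}+\theta D.$$

The left side is also at most $1$, so it is at most $1-[s^{t-1}-\theta D]_+$.

Since $\tilde\pi=\tilde\pi\tilde P\ge\lambda P=\tilde\pi(\mathcal U)\mu P$, convexity yields

$$\|\tilde\pi-\pi\|\le\tilde\pi(\mathcal W)+\tilde\pi(\mathcal U)\|\mu P-\pi\|\le1-\tilde\pi(\mathcal U)\,[s^{t-1}-\theta D]_+.$$

By (6), $\tilde\pi(\mathcal U)\ge\gamma\tau/(1+\gamma\tau)$, which proves the first inequality in (8). The second follows from $1-s^k\le k/\tau$, applied with $k=t-1$ and $k=t$. ∎

The right side of (8) is at most $c\,\tau_{\rm mix}/(\tilde\gamma\tau^*)$ for the parameters in (3), so Theorem 3 implies (1). For $\tilde\gamma>0$, the bound $F_{1/e}$ is below $1$ exactly when $(1-1/\tau^*)^{\tau_{\rm mix}-1}>1/e$. This includes the whole range $\tau_{\rm mix}\le\tau^*$. We now show that the bound cannot be lowered at any point.

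**Theorem 4.** *Let $t\ge1$ be an integer, $\tau\ge1$, and $0<\gamma\le1$. The supremum of $\|\tilde\pi-\pi\|$ over all $\mathcal V,\mathcal W,P,\tilde P,\tilde\pi$ with $P$ irreducible, $\tau_{\rm mix}=t$, $\tilde\gamma=\gamma$ and $\tau^*=\tau$ equals $F_{1/e}(t,\gamma,\tau)$.*

**Proof.** Only the lower bound remains. We first build a reducible matrix $\bar P$, and make it irreducible at the end.

Fix $0<\theta<1/e$, take $s$ and $D$ from (2), and put

$$p=\min\{\theta,s^t\},\qquad r=\min\{\theta,s^{t-1}\}-p.$$

Then $D=(1-s^t)/(1-p)$. Choose $x,y\in[0,1]$ with $xs^t=p$ and $ys^{t-1}(1-s)=r$, taking $x=1$ if $s^t\le\theta$. Note that either $x=1$ or $y=0$. For $k\ge1$, let

$$x_k=\begin{cases}x&\text{if }t\text{ divides }k,\\1&\text{otherwise,}\end{cases}\qquad y_k=\begin{cases}1&\text{if }k<t,\\y&\text{otherwise.}\end{cases}$$

*The matrix $\bar P$.* Take $\mathcal U=\{a,b_0,\ldots,b_{2t-1}\}$ and $\mathcal W=\{a',b',z_1,\ldots,z_t\}$, with the convention $b_{k+t}=b_k$ for $k\ge t$. The rows of $a,a',b',z_t$ all equal

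$$\bar\pi=s\delta_a+(1-s)\delta_{a'}.$$

The row of $z_i$ is $\delta_{z_{i+1}}$ for $i<t$. The row of $b_{k-1}$ is

$$s\big(x_k\delta_{b_k}+(1-x_k)\delta_a\big)+(1-s)\big(y_k\delta_{b'}+(1-y_k)\delta_{a'}\big).$$

Every row indexed by $\mathcal U$ gives mass $1/\tau$ to $\mathcal W$, so $h_u=\tau$ on $\mathcal U$.

Any $t$ consecutive integers contain exactly one multiple of $t$. Hence the row of $b_j$ in $\bar P^t$ is

$$p\,\delta_{b_{j+t}}+r\,\delta_{b'}+(s-p)\delta_a+(1-s-r)\delta_{a'}.$$

All other rows of $\bar P^t$ equal $\bar\pi$. Every row thus dominates $(s-p)\delta_a+(1-s-r)\delta_{a'}$, which gives $\kappa(\bar P^t)\le p+r\le\theta$. In particular, $\bar\pi$ is the unique invariant probability vector of $\bar P$. Comparing the rows of $z_1$ and $a$ shows that $\kappa(\bar P^k)=1$ for $k<t$.

*The perturbation.* Obtain $\tilde P$ by replacing every row in $\mathcal W$ with $\gamma\delta_{b_0}+(1-\gamma)\delta_{b'}$. Then $\tilde\gamma=\gamma$, and the mean return time to $b_0$ is $\tau+1/\gamma$. During one cycle from $b_0$, the expected number of visits to the states $b_k$ is

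$$\sum_{k\ge0}s^kx^{\lfloor k/t\rfloor}=\frac{\tau(1-s^t)}{1-p}=\tau D.$$

The chain first enters $\mathcal W$ at $b'$ with probability $(1-s^{t-1})+r\tau D$. The first term accounts for entrance before time $t$. The second accounts for entrance $t$ steps after a visit to some $b_k$.

After time $T_{\mathcal W}$, the rest of the cycle is spent at $b'$. The expected number of visits to $\{a,a'\}$ in a cycle is therefore

$$(\tau+1)-\tau D-(1-s^{t-1})-r\tau D=\tau\big(s^{t-1}-(p+r)D\big)=\tau[s^{t-1}-\theta D]_+.$$

The first equality uses $(1-p)D=1-s^t$ and $\tau s+1=\tau$. For the second, either $p+r=\theta$, or $\theta>s^{t-1}$, in which case $D=1$ and both sides vanish. Dividing by $\tau+1/\gamma$, we get

$$\|\tilde\pi-\bar\pi\|\ge1-\tilde\pi(\{a,a'\})=F_\theta(t,\gamma,\tau).$$

*Irreducibility.* Obtain $P$ from $\bar P$ by mixing each row in $\mathcal W$ with the uniform vector, with weight $\varepsilon>0$. Then $P$ is irreducible, has $\tau^*=\tau$, and agrees with $\tilde P$ outside $\mathcal W$. By continuity, $\tau_{\rm mix}=t$ for small $\varepsilon$. By uniqueness of $\bar\pi$, we have $\pi\to\bar\pi$ as $\varepsilon\to0$. Letting $\varepsilon\to0$ and then $\theta\uparrow1/e$ proves the claim. ∎

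If $\gamma\tau\to\infty$ and $t/\tau\to x$, then

$$F_{1/e}(t,\gamma,\tau)\to\min\Big\{1,\frac{1-e^{-x}}{1-e^{-1}}\Big\}.$$

The slope of this limit at $x=0$ is $e/(e-1)$, so the constant in (3) is also optimal.

### B. The worst case for a given network

Now fix $P$, $\mathcal W$ and $\gamma\in(0,1]$. The function $R_\gamma$ is nondecreasing, and $R_\gamma(Lt)\le LR_\gamma(t)$ for $L\ge1$.

**Lemma 5.** *We have $\Delta_\gamma\le c\,R_\gamma(\min\{\tau_{\rm av},\tau_{\rm mix}\})$.*

**Proof.** For $k\le t$, both $\tilde\pi$ and $\tilde\pi P^k$ dominate $\lambda Q^k$. Hence $\|\tilde\pi-\tilde\pi P^k\|\le\mathbb P_{\tilde\pi}(T_{\mathcal W}\le t)$. The right side of (7) is nonincreasing in $g$, and a ratio of averages is at most the largest ratio. This probability is therefore at most $R_\gamma(t)$. Now apply (5) with $K=A_t$ or $K=P^t$. ∎

For the converse, we show that a matrix that is robust to all perturbations on $\mathcal W$ must mix well before it hits $\mathcal W$. Let $\gamma_P$ be the exit probability of $P$ itself, and put $M=\max_uh_u$ and $\Delta=\Delta_\gamma$.

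For $u\in\mathcal U$ and $g\in[\gamma,1]$, replace the row of each $w\in\mathcal W$ by $(1-g)\delta_w+g\delta_u$. This perturbation has exit probability $g$, so its invariant vector $\pi^{u,g}$ is within $\Delta$ of $\pi$. Lemma 1 applies to it with this same $g$ and with $\nu=\delta_u$. In particular,

$$\pi^{u,g}(\mathcal W)=\frac1{1+gh_u},\qquad\pi^{u,g}(\,\cdot\mid\mathcal U)=\mu^u:=\frac1{h_u}\sum_{k\ge0}\delta_uQ^k.\tag{9}$$

**Lemma 6.** *If $\gamma\le\min\{1/2,\gamma_P\}$ and $\Delta\le1/200$, then*

$$\frac1{\gamma\tau^*}\le4.5\,\Delta,\qquad\tau_{\rm av}\le\lceil160\,\Delta M\rceil.$$

**Proof.** Choose $u$ with $h_u=\tau^*$, and compare $g=\gamma$ with $g=1$ in (9):

$$2\Delta\ge\frac1{1+\gamma\tau^*}-\frac1{1+\tau^*}\ge\frac1{2(1+\gamma\tau^*)}\cdot\frac{\tau^*}{1+\tau^*}.$$

Thus $1/(1+\gamma\tau^*)\le8\Delta\le1/25$, so $\gamma\tau^*\ge24$ and $\tau^*\ge48$. Substituting back gives

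$$\frac1{\gamma\tau^*}\le4\cdot\frac{49}{48}\cdot\frac{25}{24}\,\Delta\le4.5\,\Delta.$$

By (9) with $g=\gamma$, it follows that $\|\mu^u-\pi\|\le\eta:=5.5\,\Delta$ for every $u\in\mathcal U$.

Put $S=\sum_{k<t}P^k$, and write $\mathbf 1_{\mathcal W}f$ for the function $f$ set to zero outside $\mathcal W$. Checking separately on $\mathcal U$ and $\mathcal W$ gives $\mathbf 1_{\mathcal W}Ph=\mathbf 1_{\mathcal U}-(I-P)h$. Hence

$$S(\mathbf 1_{\mathcal W}Ph)\le t\mathbf 1-h+P^th\le(t+M)\mathbf 1.\tag{10}$$

We first bound the time that the unperturbed chain spends in $\mathcal W$. Since $h\ge\tau^*\mathbf 1_{\mathcal U}$, (10) shows that the expected number of moves from $\mathcal W$ to $\mathcal U$ in the first $t$ steps is at most $(t+M)/\tau^*$. The number of sojourns in $\mathcal W$ that begin before time $t$ exceeds the number of these moves by at most one.

Repeated trials of length $k$ give

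$$\max_{w\in\mathcal W}\mathbb E_w[T_{\mathcal U}]\le\inf_{k\ge1}\frac k{\min_{w\in\mathcal W}\mathbb P_w(T_{\mathcal U}\le k)}=\frac1{\gamma_P}\le\frac1\gamma.$$

By the strong Markov property at the start of each sojourn, and since $\tau^*\le M$,

$$S\mathbf 1_{\mathcal W}\le\frac1\gamma\Big(1+\frac{t+M}{\tau^*}\Big)\mathbf 1\le4.5\,\Delta\,(t+2M)\mathbf 1.\tag{11}$$

Next fix $\mathcal A\subseteq\mathcal V$ and let $f=\mathbf 1_{\mathcal A}-\pi(\mathcal A)\mathbf 1$. Let $\psi_v$ be the expected sum of $f$ along the chain started at $v$, over the times $0\le k<T_{\mathcal W}$. Then $\psi=0$ on $\mathcal W$, and $\psi_u=h_u(\mu^u(\mathcal A)-\pi(\mathcal A))$ on $\mathcal U$. Hence $|\psi|\le\eta h$. Checking again on $\mathcal U$ and $\mathcal W$,

$$f=(I-P)\psi+\mathbf 1_{\mathcal W}P\psi+\mathbf 1_{\mathcal W}f.$$

Applying $S$ and using (10) and (11), we obtain

$$|Sf|\le\eta(h+P^th)+\eta(t\mathbf 1-h+P^th)+S\mathbf 1_{\mathcal W}\le10\,\Delta\,(t+2M)\mathbf 1.$$

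Since $\mathcal A$ is arbitrary, every row of $A_t$ is within $10\Delta(1+2M/t)$ of $\pi$. For $t=\lceil160\Delta M\rceil$, this gives $\kappa(A_t)\le\frac1{10}+\frac14<\frac1e$. ∎

**Theorem 7.** *Let $P$ be irreducible and $0<\gamma\le\min\{1/2,\gamma_P\}$. Then*

$$\frac1{200}R_\gamma(\tau_{\rm av})\le\Delta_\gamma\le\frac e{e-1}R_\gamma(\tau_{\rm av}).$$

*If moreover $P$ is reversible with $P_{vv}\ge1/2$ for all $v$, the same holds with $\tau_{\rm mix}$ in place of $\tau_{\rm av}$ and another universal constant in place of $200$.*

**Proof.** The upper bounds follow from Lemma 5. Since $R_\gamma\le1$, for the lower bound we may assume $\Delta\le1/200$.

Choose $v$ with $h_v=M$. By (7), $R_\gamma(t)=\max_u\mathbb P_{\pi^{u,\gamma}}(T_{\mathcal W}\le t)$, and every $\pi^{u,\gamma}$ is within $2\Delta$ of $\pi^{v,\gamma}$. Lemma 6 now gives

$$R_\gamma(\tau_{\rm av})\le2\Delta+\frac{1+\gamma\tau_{\rm av}}{1+\gamma M}\le2\Delta+\frac{1+\gamma}{\gamma\tau^*}+160\Delta\le200\Delta.$$

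For the last claim we use a theorem of Peres and Sousi [10, Theorem 1.1]. For lazy reversible chains, it bounds the mixing time by a universal multiple of $\max\{\mathbb E_v[T_{\mathcal A}]:v\in\mathcal V,\ \pi(\mathcal A)\ge2/5\}$. Each row of $A_{\tau_{\rm av}}$ is within $1/e$ of $\pi$, so it gives such a set mass at least $2/5-1/e>1/32$. The maximum is therefore at most $32\tau_{\rm av}$. Thus $\tau_{\rm mix}\le L\tau_{\rm av}$ for a universal $L\ge1$, and $R_\gamma(\tau_{\rm mix})\le LR_\gamma(\tau_{\rm av})$. ∎

Observe that $R_\gamma(t)$ lies between the maximum and the sum of

$$\frac1{1+\gamma\tau^*}\qquad\text{and}\qquad\max_{u\in\mathcal U}\frac{\mathbb E_u[T_{\mathcal W}\wedge t]}{\mathbb E_u[T_{\mathcal W}]}.\tag{12}$$

So, along any sequence of networks satisfying the hypothesis of Theorem 7, $\Delta_\gamma\to0$ **if and only if** both quantities in (12) tend to zero at $t=\tau_{\rm av}$.

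The other values of $\gamma$ reduce to Theorem 7 as follows. Obtain $P'$ from $P$ by replacing the rows in $\mathcal W$ with a positive probability vector that gives mass $1/2$ to $\mathcal W$. Then $P'$ is irreducible, has exit probability $1/2$, and has the same perturbations and the same function $R_\gamma$ as $P$. Denote its other quantities by primes. For $\gamma\le1/2$ we have $\|\pi'-\pi\|\le\Delta_\gamma$ and $|\Delta_\gamma-\Delta'_\gamma|\le\|\pi'-\pi\|$. Hence, with no condition on $\gamma_P$,

$$\max\Big\{\|\pi'-\pi\|,\ \frac{R_\gamma(\tau'_{\rm av})}{400}\Big\}\le\Delta_\gamma\le\|\pi'-\pi\|+c\,R_\gamma(\tau'_{\rm av}).\tag{13}$$

For $\gamma>1/2$ we have $\Delta_{1/2}-3/\tau^*\le\Delta_\gamma\le\Delta_{1/2}$. Indeed, by (6), any $\tilde\pi$ with $\tilde\gamma\ge1/2$ is within $2/\tau^*$ of a mixture of the $\mu^u$, and $\|\mu^u-\pi^{u,1}\|\le1/\tau^*$. Some correction is needed at $\gamma=1$: if $\mathcal U=\{u\}$, $\mathcal W=\{w\}$ and $P_{wu}=1$, then $\Delta_1=0$ while $R_1>0$.

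## IV. Back to the applications

### A. A stubborn minority (continued)

Theorem 3 and (9) give, for every $\gamma\in(0,1]$,

$$-\pi(\mathcal W)\le\Delta_\gamma-\frac1{1+\gamma\tau^*}\le c\,\frac{\tau_{\rm mix}}{\tau^*}.$$

If $\pi(\mathcal W)\to0$ and $\tau_{\rm mix}/\tau^*\to0$, the largest influence of the minority is therefore $1/(1+\gamma\tau^*)+o(1)$.

For a single node of the torus with $d\ge3$, we have $\tau^*=2(n-1)$ and $\tau_{\rm mix}=O(n^{2/d})$ [1, Example 4]. Its largest influence vanishes exactly when $\gamma n\to\infty$. By comparison, (1) requires $\gamma n^{1-2/d}\to\infty$.

### B. A faulty region in a grid (continued)

Let $P$ be as in Section II-B, with $d\ge2$. Distances are in the maximum norm, and constants, including those implicit in $\asymp$, depend only on $d$.

We use two standard results. The first is $\tau_{\rm mix}=O(m^2)$ [11, Theorem 5.5]. The second is Harnack's inequality [12, Section 6.3]: a nonnegative function on $\mathbb Z^d$ that is harmonic in a box of radius $2k$ varies by at most a constant factor on the concentric box of radius $k$.

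**Lemma 8.** *There is $\varepsilon_d\in(0,1/10]$ such that every cube $\mathcal C$ of side $a\le\varepsilon_dm$ has entrance time $\tau^*_{\mathcal C}\asymp na^{1-d}$. Moreover, $\mathbb E_v[T_{\mathcal C}]\asymp na^{2-d}$ for all $v$ at distance exactly $a$ from $\mathcal C$.*

**Proof.** In this proof let $h_v=\mathbb E_v[T_{\mathcal C}]$, let $\rho$ be the distance from $\mathcal C$, and let $\mathcal S=\{\rho=a\}$. We regard $\{\rho\le2a\}$ as a subset of $\mathbb Z^d$.

The stationary flow out of $\mathcal C$ is $\phi=a^{d-1}/(2n)$, so (6) with $\tilde P=P$ gives $\tau^*_{\mathcal C}\le2na^{1-d}$. Since $\rho$ is convex, optional stopping shows that the walk started in $\{0<\rho\le a\}$ reaches $\mathcal S$ before $\mathcal C$ with probability at least $1/a$. From farther away it does so surely. Hence

$$\min_{\mathcal S}h\le a\,\tau^*_{\mathcal C}\le2na^{2-d}.\tag{14}$$

Let $f=\rho\wedge a$. Then $(I-P)f\le\mathbf 1_{\mathcal S}$, again by convexity. Since $P$ is symmetric, $f=0$ on $\mathcal C$, and $(I-P)h=1$ outside $\mathcal C$,

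$$\frac{an}2\le\sum_vf_v=\sum_vh_v\,[(I-P)f]_v\le|\mathcal S|\max_{\mathcal S}h.$$

As $|\mathcal S|\le2d(3a)^{d-1}$, this gives $\max_{\mathcal S}h\ge c_dna^{2-d}$ for some $c_d>0$.

Fix $v_0\in\mathcal C$. The function $h_v+2\|v-v_0\|_2^2$ is nonnegative, and harmonic on $\{0<\rho\le2a\}$. The set $\mathcal S$ is connected because $d\ge2$. Apply Harnack's inequality along a bounded number of overlapping boxes of radius $\lfloor a/4\rfloor$ centered on $\mathcal S$, or compare neighbors directly if $a<4$. This gives

$$\max_{\mathcal S}h\le C_d\big(\min_{\mathcal S}h+a^2\big).$$

Finally, $a^2\le\varepsilon_d^d\,na^{2-d}$. For small $\varepsilon_d$, these estimates and (14) prove both claims. ∎

**Proposition 9.** *Let $\mathcal W$ be a cube of side $\ell\le\varepsilon_dm$, and let $0<\gamma\le1/2$. Then*

$$\Delta_\gamma\asymp\frac1{1+\gamma n\ell^{1-d}}+q,\qquad q=\begin{cases}1/\ln(m/\ell)&d=2,\\(\ell/m)^{d-2}&d\ge3.\end{cases}$$

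**Proof.** We first show that $\Delta_\gamma\asymp R_\gamma(m^2)$. The upper bound follows from Lemma 5. For the lower bound, take two disjoint boxes of radius $m/8$ that avoid $\mathcal W$. By Kolmogorov's maximal inequality, the walk started at the center of either box leaves it within $t$ steps with probability at most $32t/m^2$. The same holds for $P'$. For $t\le m^2/128$, the corresponding rows of $A'_t$ are thus at distance at least $1/2$. Hence $\tau'_{\rm av}>m^2/128$, and (13) applies.

By (12) and Lemma 8, it remains to prove that

$$\max_{u\in\mathcal U}\frac{\mathbb E_u[T_{\mathcal W}\wedge m^2]}{h_u}\asymp q.\tag{15}$$

Let $k$ be maximal with $3^k\ell\le\varepsilon_dm$. Let $\mathcal C_i$ be the cube of side $3^i\ell$ concentric with $\mathcal W$. The outer layer $\mathcal S$ of $\mathcal C_{k+1}$ consists of the points at some distance $r\asymp m$ from $\mathcal W$. A walk from $\mathcal S$ to $\mathcal W$ enters $\mathcal C_k,\ldots,\mathcal C_0$ in turn, and the outer layer of $\mathcal C_{i+1}$ is at distance $3^i\ell$ from $\mathcal C_i$. Lemma 8 therefore gives

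$$h_v\asymp n\sum_{i=0}^k(3^i\ell)^{2-d}\asymp\frac{m^2}q,\qquad v\in\mathcal S.\tag{16}$$

For $v\in\mathcal S$, the maximal inequality gives $\mathbb P_v(T_{\mathcal W}>r^2)\ge1/2$. This proves the lower bound in (15).

For $u\notin\mathcal C_{k+1}$, the upper bound follows from $h_u\ge\min_{\mathcal S}h$. For $u\in\mathcal C_{k+1}\setminus\mathcal W$, put $\sigma=T_{\mathcal W}\wedge T_{\mathcal S}$ and $p_u=\mathbb P_u(T_{\mathcal S}<T_{\mathcal W})$.

Let $\varphi$ be the squared Euclidean distance from $\mathcal W$. It is a sum of convex functions of single coordinates. At each point outside $\mathcal W$, at least one of these has second difference $2$. Thus $(P-I)\varphi\ge1/(2d)$ on $\mathcal C_{k+1}\setminus\mathcal W$. Also, $\varphi=0$ on $\mathcal W$ and $\varphi\le dr^2$ on $\mathcal S$. Optional stopping gives $\mathbb E_u[\sigma]\le2d^2r^2p_u$. Therefore

$$\mathbb E_u[T_{\mathcal W}\wedge m^2]\le(2d^2r^2+m^2)\,p_u,\qquad h_u\ge p_u\min_{\mathcal S}h.$$

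Dividing and using (16) completes the proof of (15). ∎

In this range, $\Delta_\gamma\to0$ if and only if $\ell/m\to0$ and $\gamma n/\ell^{d-1}\to\infty$. For a single node of the two-dimensional torus and fixed $\gamma$, the worst-case error has order $1/\ln n$. In that case $\tau_{\rm mix}\asymp\tau^*$, so by Theorem 4 no general bound in terms of $\tau_{\rm mix}$, $\tilde\gamma$ and $\tau^*$ alone can show that the error vanishes.

## V. Conclusion

We have found the exact worst-case effect of a localized perturbation in terms of the mixing time, the entrance time and the exit probability. For a given network, we have shown that truncated hitting times determine this effect up to universal constants. Two questions remain open:

- The extremal matrices of Theorem 4 are not reversible. What is the exact extremal function when $P$ is required to be reversible?
- The lower bound of Theorem 7 uses perturbations that create new links. What replaces $R_\gamma$ when $\tilde P$ may use only the links of $P$?
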